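# Uniqueness and Matter Couplings of Gravity without Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

All generally covariant actions in $m+1$ dimensions that are built smoothly and locally from $m$ independent one-forms, a gauge field and scalars are determined, with no bound on the number of derivatives. Each is equivalent to a Chern-Simons term plus a polynomial in differential forms. It follows that Husain's 2+1 gravity without dynamics and the Husain-Kuchař model are the only theories of their fields, and all scalar couplings of the former are obtained. The absence of dynamics is governed by the rank of a finite matrix. One of the 2+1 theories with local degrees of freedom is solved on surfaces of genus greater than one, and a complete set of loop observables is given.

&nbsp;

Generally covariant theories that lack a Hamiltonian constraint allow the kinematics of canonical gravity to be studied apart from its dynamics. The standard example is the 4D model of Husain and Kuchař [1], whose fields are three one-forms and an SO(3) connection. Husain [2] found a 3D counterpart with a zweibein $e^i$ and an SO(2) connection $\omega$,

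$$L_0=\omega\wedge d\omega+\lambda\, e^i\wedge T^i,\qquad T^i=de^i+\epsilon_{ij}\,e^j\wedge\omega. \tag{1}$$

This is a Chern-Simons theory, so it has no local degrees of freedom. In [2] the missing constraint is attributed to the degeneracy of the metric $e^i\otimes e^i$. It is also asked there whether matter can supply local degrees of freedom without restoring dynamics.

Later work has treated particular actions. Scalars were coupled to the 4D model in [3]. An integrable 3D theory with local degrees of freedom was given in [4], but it replaces (1) by an Abelian BF term, so that the zweibein does not rotate and the metric is flat. SU(N) models in $N^2$ dimensions appear in [5], with the remark that the obvious ansatz fails for SO(4) in five dimensions. The constraints of (1) were reexamined in [6], and deformations and a Carrollian origin of the 4D model were studied in [7].

To our knowledge the general action for a degenerate frame has not been found. One might expect infinitely many higher derivative terms, as for a full frame, where uniqueness requires Lovelock's restriction to second order equations [8]. The closest general result is that all natural operations on differential forms are generated by $\wedge$ and $d$ [9]. That theorem assumes smoothness where the forms vanish. It therefore does not cover Lagrangians containing inverse powers of the frame, as gravitational Lagrangians usually do.

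In this letter the general action is found in every dimension, and the higher derivative terms are shown not to exist. We then carry out the canonical decomposition for the whole class and give a criterion for the absence of dynamics. Finally we solve a matter coupling of (1) itself, in which the scalars curve the 2D geometry.

Spacetime has dimension $m+1$, with indices $\alpha,\beta=0,\dots,m$ and spatial indices $a=1,\dots,m$. The $m$ one-forms $e^i$ are linearly independent. Their common kernel is spanned by the vector density $n^\alpha$ defined by

$$dx^\alpha\wedge e^1\wedge\dots\wedge e^m=n^\alpha\,dx^0\wedge\dots\wedge dx^m. \tag{2}$$

A quantity is called *local* if it is a smooth function of the fields and finitely many of their derivatives, defined for all values at which $e$ has rank $m$. It may be arbitrarily singular where the rank drops. Everything below rests on the following result.

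**(I)** *Let the fields be $e^i$, scalars $\phi^A$, and finitely many tensors $\Psi$ with lower indices only, gauge potentials being counted as one-forms. Let $\Theta$ be a local $p$-form that is covariant under orientation preserving affine changes of coordinates. Then $\Theta$ is a sum of wedge products of $e^i$, $de^i$, $d\phi^A$, $\hat\Psi$ and $d\hat\Psi$, with coefficients that are smooth functions of $\phi$. Here $\hat\Psi$ is the totally antisymmetric part of $\Psi$.*

We call such a sum an exterior polynomial. To prove (I), note that translations exclude explicit dependence on $x$. Hold the undifferentiated scalars fixed, and collect the $\Psi$ and the partial derivatives of all the fields into one variable $w$. Under linear changes of coordinates each entry of $w$ is a tensor with at least one lower index and no upper index. So $w$ ranges over a direct sum $W$ of invariant spaces of such tensors, and covariance reads

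$$\Theta(he,hw)=h\,\Theta(e,w) \tag{3}$$

for every linear map $h$ of the cotangent space with $\det h>0$.

The first step is to show that $\Theta$ is polynomial in $w$. Set $e^i=dx^i$ and call the resulting function $f(w)$. This frame is fixed by the maps that leave each $dx^a$ unchanged and send

$$dx^0\to c\,dx^0\quad(c>0)\qquad\text{or}\qquad dx^0\to dx^0+s\,dx^a. \tag{4}$$

Grade tensors by the number of factors of $dx^0$, so that $W=W_0\oplus W_1\oplus\cdots$. A form has at most one such factor, so $f=f_0+f_1$. The first map in (4) gives

$$f_j(w_0,cw_1,c^2w_2,\dots)=c^jf_j(w).$$

Letting $c\to0$, after one differentiation in $c$ when $j=1$, we find

$$f_0=f_0(w_0),\qquad f_1=\xi^\mu k_\mu(w_0), \tag{5}$$

where $w_1=\xi^\mu u_\mu$ in a basis $u_\mu$ of $W_1$. This is the usual homogeneity argument [10], but here it leaves the dependence on all purely spatial components arbitrary.

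That dependence is fixed by the second map in (4). Let $b_a$ be its generator, which replaces one factor of $dx^0$ by $dx^a$. Applying (3) to $w=w_0+w_1$ gives

$$f_0(w_0+s\,b_aw_1)=f_0(w_0)+s\,\xi^\mu b_ak_\mu(w_0),\qquad \xi^\mu k_\mu(w_0+s\,b_aw_1)=\xi^\mu k_\mu(w_0). \tag{6}$$

For fixed $a$, let $X_\mu$ be the derivative along the constant vector $b_au_\mu\in W_0$. The first equation says that $f_0$ is affine along each such vector. The second, differentiated at $s=0$, is the Killing equation $X_\mu k_\nu+X_\nu k_\mu=0$. Then $X_\rho X_\mu k_\nu$ is symmetric in $\rho\mu$ and antisymmetric in $\mu\nu$, and so vanishes. Thus the $k_\nu$ are also affine along each $b_au_\mu$.

These vectors span $W_0$. Indeed, let $\bar b_a$ be the generator that replaces one factor of $dx^a$ by $dx^0$. It maps $W_0$ into $W_1$, and $\sum_ab_a\bar b_aw_0=r\,w_0$ for a tensor $w_0\in W_0$ of rank $r\ge1$. We may therefore choose a basis of $W_0$ from among the $b_au_\mu$. The functions $f_0$ and $k_\nu$ are affine in each of the corresponding coordinates separately, and so they are polynomials.

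The second step is to show that $\Theta$ is polynomial in $e$ as well. Fix an index $\alpha$. Where $n^\alpha\neq0$, define $h$ by $h\,dx^0=dx^\alpha/n^\alpha$ and $h\,dx^i=e^i$. By (2) its determinant is one, so the entries of $h$ and $h^{-1}$ are polynomials in $e$ and $1/n^\alpha$. Since $\Theta(e,w)=hf(h^{-1}w)$, the choices $\alpha=0$ and $\alpha=1$ give

$$\Theta=\frac{P_0(e,w)}{(n^0)^k}=\frac{P_1(e,w)}{(n^1)^k} \tag{7}$$

on a dense open set, for some integer $k$ and polynomials $P_0,P_1$. Up to sign, $n^0$ and $n^1$ are different maximal minors of the matrix $e^i_\alpha$. They are thus irreducible polynomials and are not proportional. Hence $(n^0)^k$ divides $P_0$, and by continuity $\Theta$ is a polynomial on its whole domain.

The last step proceeds as in [9]. Equation (3) is now a polynomial identity, so it holds for all invertible $h$. It also holds separately for each part of $\Theta$ that is homogeneous in each tensor argument. Dilatations show that every such part has exactly $p$ lower indices in all. It is therefore an equivariant linear map from an invariant space of rank $p$ tensors to $p$-forms, and any such map is a multiple of total antisymmetrization [9,10].

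Antisymmetrization annihilates second and higher derivatives, and turns $\Psi$ and $\partial\Psi$ into multiples of $\hat\Psi$ and $d\hat\Psi$. So for each value of $\phi$, $\Theta$ lies in a fixed finite dimensional space of wedge products. Its coefficients are linear combinations of its values at finitely many fixed points $(e,w)$, and hence are smooth in $\phi$. This proves (I).

The hypotheses cannot be dropped. With $m+1$ independent one-forms, any function of the scalar curvature times the volume form is a counterexample. With a vector field $Y^\alpha$, any function of $Y^\alpha\partial_\alpha\phi$ times $n^\beta\partial_\beta\phi$ is a covariant Lagrangian. (Carrollian structures, which include a vector field, have many differential invariants [11].) Without smoothness one may write

$$\left[(n^\alpha\partial_\alpha\phi^1)^2+(n^\alpha\partial_\alpha\phi^2)^2\right]^{1/2},$$

whose momenta obey the Hamiltonian constraint $p_1^2+p_2^2=(n^0)^2$.

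We now impose gauge invariance. Let $G$ be a Lie group acting linearly on the $e^i$ and on $N$ real scalars. Let $\omega^r$ be a connection for $G$, with covariant derivative $D$, curvature $F^r$ and torsion $T^i=De^i$. To allow Lagrangians that are invariant only up to a divergence, we assume covariance only of the forms $E$ in

$$\delta S=\int\left(\delta e^i\wedge E_i+\delta\omega^r\wedge E_r+\delta\phi^AE_A\right). \tag{8}$$

**(II)** *Suppose that the forms $E$ of a local Lagrangian for $(e,\omega,\phi)$ are covariant under gauge transformations and orientation preserving diffeomorphisms. Then they are those of*

$$L=L_{CS}(\omega)+L_{\rm inv}(e,T,F,\phi,D\phi), \tag{9}$$

*where $L_{\rm inv}$ is a $G$-invariant exterior polynomial in the arguments shown, and $L_{CS}$ is the Chern-Simons form of an invariant polynomial $P(F)$. The term $L_{CS}$ is absent for odd $m$.*

By (I) the $E$ are exterior polynomials, so they extend to frames of any rank, including $e=0$. Their gauge covariance and the symmetry of the second variation are local identities, which extend by continuity. For fields with values in a vector space, symmetry of the second variation implies the existence of a Lagrangian [12]. Hence the extended $E$ come from a Lagrangian $L'$ defined for all $e$.

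Integrating (8) along the path $(se,\omega,s\phi)$ shows that $L'[e,\omega,\phi]-L'[0,\omega,0]$ differs by an exact form from

$$L_{\rm inv}=\int_0^1ds\,\left(e^i\wedge E_i[se,\omega,s\phi]+\phi^AE_A[se,\omega,s\phi]\right). \tag{10}$$

This is a gauge invariant exterior polynomial. At any point $\omega$ can be set to zero by a gauge transformation that equals the identity there, and this replaces $de,d\omega,d\phi$ by $T,F,D\phi$. So $L_{\rm inv}$ has the stated form.

By the same argument, the field equation $E_r[0,\omega,0]$ of the remainder $L'[0,\omega,0]$ is a polynomial $P_r(F)$ of degree $m/2$, and is zero for odd $m$. A nonzero exterior polynomial of form degree at most $m+1$ cannot vanish on all fields [9], so $P_r$ is equivariant as a polynomial. Put $P_{rs}=\partial P_r/\partial F^s$. The Bianchi identity gives $DP_{rs}=0$, so the second variation in the directions $a^r,b^s$ is

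$$\int a^r\wedge P_{rs}\wedge Db^s=\int b^s\wedge P_{rs}\wedge Da^r.$$

Its symmetry forces $P_{rs}=P_{sr}$. Then $P_r=\partial P/\partial F^r$ for the invariant polynomial $P=F^rP_r/(1+m/2)$. This is the field equation of the Chern-Simons form of $P$, which proves (II).

Consider first pure gravity, with $G={\rm SO}(m)$, $m\ge2$, and no scalars. All invariants are formed by contraction with $\delta_{ij}$ and at most one $\epsilon_{i_1\dots i_m}$ [13]. An $(m+1)$-form made from $e^i$, $F^{ij}$ and $t$ factors of $T^i$ carries $m+1-t$ internal indices. If $\epsilon$ occurs, this number must exceed $m$ by a nonnegative even integer, so $t=1$. The term is then proportional to $d(\epsilon\,e\cdots e\,F\cdots F)$ and may be dropped.

What remains, in any dimension, is a polynomial in the chains ${\rm tr}\,F^k$, $eF^ke$, $eF^kT$ and $TF^kT$, which are familiar from gravity with torsion [14]. By symmetry, the only nonzero chains of degree at most six are

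$$eT\ \ (\text{degree }3),\qquad eFe,\ \ TT,\ \ {\rm tr}\,F^2\ \ (\text{degree }4),\qquad eFT\ \ (\text{degree }5). \tag{11}$$

They satisfy $d(eT)=TT-eFe$, $d(eFe)=-2\,eFT$ and $(eT)^2=0$. The form ${\rm tr}\,F^2$ is locally exact, and so(4) has no cubic invariant.

It follows that *in three dimensions every covariant action is equivalent to a linear combination of the two terms of (1). In four dimensions it is equivalent to a multiple of the Husain-Kuchař action $\int eFe$. In five and six dimensions there is no nontrivial action.* In particular, neither model admits a covariant higher derivative correction.

Next take $m=2$ and $G={\rm SO}(2)$, with any neutral or charged scalars. Listing the three-forms allowed by (9), with wedge products understood, gives

$$\begin{aligned}L={}&\kappa\,\omega\,d\omega+\rho_{ij}\,e^iT^j+\rho_i\,e^iF+\rho_A\,D\phi^AF+\tilde\rho_A\,e^1e^2D\phi^A\\&+\rho_{iAB}\,e^iD\phi^AD\phi^B+\rho_{ABC}\,D\phi^AD\phi^BD\phi^C.\end{aligned} \tag{12}$$

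Here $\kappa$ is a constant and the other coefficients are arbitrary smooth equivariant functions of $\phi$. The only other monomial, $D\phi^AT^i$, reduces to those shown on integrating by parts. Thus (12) contains every local covariant coupling of scalars to (1).

We turn to the canonical decomposition of the general theory (9), on slices with $\det e^i_a\ne0$. Write $z^I=(e^i_a,\omega^r_a,\phi^A)$. Each term of an exterior polynomial of top degree carries the index 0 exactly once. After spatial integrations by parts, therefore,

$$S=\int dx^0d^mx\left(\theta_I\dot z^I+e^i_0V_i+\omega^r_0\,\mathcal G_r\right). \tag{13}$$

The constraints $V_i$ and $\mathcal G_r$ are the pullbacks of $E_i$ and $E_r$ to the slice. Like $\theta_I$, they depend only on $z$ and $\partial_az$.

Locally, any configuration can be brought to $e^i_0=\omega^r_0=0$ by taking $\partial_0$ along $n$ and choosing a gauge. Since the $E$ are exterior polynomials, a general variation about such a configuration has the form

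$$\delta S=\int dx^0d^mx\left(\Omega_{IJ}\,\delta z^I\dot z^J+V_i\,\delta e^i_0+\mathcal G_r\,\delta\omega^r_0\right), \tag{14}$$

where $\Omega(z,\partial_az)$ is a matrix, with no derivatives acting on $\dot z$. The field equations are $\Omega\dot z=0$ and $V=\mathcal G=0$.

Call a solution *static* if

$$n^\alpha T^i_{\alpha\beta}=0,\qquad n^\alpha F^r_{\alpha\beta}=0,\qquad n^\alpha D_\alpha\phi^A=0.$$

Dragging the fields along $n$ is then an internal gauge transformation. In the coordinates and gauge just chosen, the condition is $\dot z=0$. The next statement adapts the rank analysis used for higher dimensional Chern-Simons theory in [15].

**(III)** *Where $\Omega$ is invertible, every solution is static. The only constraints are the Gauss and spatial diffeomorphism constraints, and they are first class. Conversely, suppose that the coefficients in (9) are analytic, and take analytic initial data obeying $V=\mathcal G=0$. If $\Omega$ is singular and has constant rank near the value of $(z,\partial_az)$ at some point, then near that point the data extend to a solution that is not static.*

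To see this, insert the symmetries into (14). The diffeomorphism generated by $f\partial_0$ has $\delta z=f\dot z$ and $\delta e_0=\delta\omega_0=0$. Hence $\Omega_{IJ}\dot z^I\dot z^J=0$ identically, so this symmetry says only that $\Omega$ is antisymmetric. By (13), the two-form defined by $\int\Omega$ is the exterior derivative of $\int\theta_I\delta z^I$.

A spatial diffeomorphism $\xi^a$ together with a gauge transformation $\Lambda^r$, both time dependent, has $\delta e^i_0=\dot\xi^ae^i_a$ and $\delta\omega^r_0=\dot\xi^a\omega^r_a+\dot\Lambda^r$. Invariance of $S$ for all compactly supported parameters gives, for every history $z$,

$$\int d^mx\;\Omega_{IJ}\,(\mathcal L_\xi z+\delta_\Lambda z)^I\dot z^J=\int d^mx\left(\xi^a\dot C_a+\Lambda^r\dot{\mathcal G}_r\right),\qquad C_a\equiv e^i_aV_i+\omega^r_a\mathcal G_r. \tag{15}$$

If $\Omega$ is invertible, then $\Omega\dot z=0$ gives $\dot z=0$, and $\Omega^{-1}$ defines local Poisson brackets. Since $\dot z$ in (15) is an arbitrary tangent vector, $C_a$ and $\mathcal G_r$ generate spatial diffeomorphisms and gauge transformations. They are equivalent to $V_i$ and $\mathcal G_r$ because $e^i_a$ is invertible. Their zero set is preserved by the transformations they generate, so they are first class. The Hamiltonian in (13) is a combination of them, and so no further constraint arises.

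If instead $\Omega$ is singular and of constant rank, it locally has a nowhere vanishing analytic null vector $u^I(z,\partial_az)$. The Cauchy-Kovalevskaya theorem gives a local solution of $\dot z=u(z,\partial_az)$ with the prescribed data. It satisfies $\Omega\dot z=0$, so (15) gives $\dot C_a=\dot{\mathcal G}_r=0$ and the constraints continue to hold. This is a solution of all the field equations with $\dot z\ne0$, which completes the proof of (III).

When $\Omega$ is invertible, the Dirac count of local degrees of freedom is

$$\tfrac12\left(m^2+m\dim G+N\right)-m-\dim G. \tag{16}$$

For the theories (12) this is $N/2$. Their matrix $\Omega$ is antisymmetric of size $N+6$, so it can be invertible only for even $N$.

Every even $N$ occurs. Take $N/2$ pairs of neutral scalars $(\varphi^k,\pi_k)$, write $\sigma=e^1\wedge e^2$, and add to (1) the matter term used in [3,4]:

$$L=\omega\wedge d\omega+\lambda\,e^i\wedge T^i+2\lambda\,\sigma\wedge\pi_k\,d\varphi^k,\qquad\lambda\neq0. \tag{17}$$

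We keep the internal metric $\delta_{ij}$ for both signs of $\lambda$. With $\Gamma=\omega+\pi_kd\varphi^k$, the field equations are

$$de^i+\epsilon_{ij}e^j\wedge\Gamma=0,\qquad d\omega+\lambda\sigma=0,\qquad\sigma\wedge d\varphi^k=0,\qquad d(\pi_k\sigma)=0. \tag{18}$$

Set $e_0=\omega_0=0$. The third equation gives $\dot\varphi=0$, and so $\Gamma_0=0$. The $0a$ components of the first two then give $\dot e=\dot\omega=0$, and the last equation gives $\dot\pi=0$. Thus $\Omega$ is invertible everywhere. By (III), the theory (17) has $N/2$ local degrees of freedom and no dynamics, as asked for in [2].

Its solutions are determined by data on a slice $\Sigma$. We take $\Sigma$ to be closed, connected and oriented by $\sigma$, with the SO(2) bundle identified with its frame bundle. The first equation in (18) says that $\Gamma$ is the Levi-Civita connection of the metric $q=e^i\otimes e^i$. This determines $\omega$, and gives $d\Gamma=-K\sigma$, where $K$ is the Gaussian curvature. The remaining constraint is

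$$(K-\lambda)\,\sigma=d\varphi^k\wedge d\pi_k. \tag{19}$$

Its integral is $\lambda\,{\rm Area}(\Sigma)=2\pi\chi(\Sigma)$. So $\lambda>0$ requires the sphere, $\lambda<0$ requires genus greater than one, and the torus admits no data with a nondegenerate zweibein.

We now restrict to $\lambda<0$, and rescale $e$ so that $\lambda=-1$. Let $q_0$ be the unique metric of curvature $-1$ conformal to $q$. Each nontrivial free homotopy class $\gamma$ of loops contains one closed geodesic of $q_0$. Integrating along it with the arc length of $q_0$, define

$$\ell[\gamma]=\oint ds,\qquad\Phi^k[\gamma]=\oint\varphi^k\,ds,\qquad\Pi_k[\gamma]=\oint\pi_k\,ds. \tag{20}$$

**(IV)** *For every conformal structure on $\Sigma$ and all smooth functions $\varphi^k,\pi_k$, exactly one metric in the conformal class solves (19). Two solutions are related by a frame rotation and a diffeomorphism isotopic to the identity if and only if all their observables (20) agree.*

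The first part follows from the conformal method, as used for ordinary 2+1 gravity in [16]. Put $q=\exp(2u)\,q_0$ and $d\varphi^k\wedge d\pi_k=j\,\sigma_0$, where $\sigma_0$ is the area form of $q_0$. If $\Delta$ is the Laplacian of $q_0$, then $K\sigma=-(1+\Delta u)\sigma_0$, and (19) becomes

$$\Delta u=\exp(2u)-1-j. \tag{21}$$

Since $j$ has zero integral, there is a smooth $\psi$ with $\Delta\psi=-j$. For $v=u-\psi$ the equation reads

$$\Delta v=f(x,v)\equiv\exp(2\psi+2v)-1.$$

On a closed surface such an equation has a smooth solution whenever there are functions $v_-\le v_+$ with $\Delta v_-\ge f(x,v_-)$ and $\Delta v_+\le f(x,v_+)$ [17]. The constants $v_\pm=\pm\max|\psi|$ meet these conditions. For uniqueness, suppose that the difference of two solutions of (21) had a positive maximum. Its Laplacian would be positive there by (21), which is impossible.

For the second part, the quantities (20) are invariant by construction. Suppose that they agree for two solutions. Hyperbolic metrics on a closed surface with the same length in every homotopy class are related by a diffeomorphism isotopic to the identity [18]. We may therefore assume that the solutions have the same $q_0$.

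The differences of their scalars then integrate to zero over every closed geodesic. On a closed surface of negative curvature, a smooth function with this property vanishes [19]. So the scalars agree, and the metrics agree by the first part. The zweibeins then differ by a rotation, and $\omega$ is fixed by the other fields. This proves (IV).

When the scalars vanish, $q=q_0$ and $2\cosh(\ell[\gamma]/2)$ is, up to sign, the Wilson loop of the flat so(2,1) connection formed from $e$ and $\omega$. The observables (20) thus extend those of [2]. They are still labelled by homotopy classes alone, although they now separate the points of an infinite dimensional reduced phase space.

These results also sharpen the comparison with ordinary 2+1 gravity. In that theory the Hamiltonian constraint comes with a third frame field, whose time component is an independent multiplier. For a degenerate frame with gauge fields and scalars, no smooth choice of action supplies such a multiplier, and evolution can enter only through null vectors of $\Omega$.

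For example, add one scalar $\tau$ to (17), and replace $\pi_kd\varphi^k$ by $\pi_kd\varphi^k-H(\varphi,\pi)\,d\tau$. The torsion equation still implies $d\sigma=0$, and the matter equations become

$$\dot\varphi^k=\dot\tau\,\frac{\partial H}{\partial\pi_k},\qquad \dot\pi_k=-\dot\tau\,\frac{\partial H}{\partial\varphi^k}.$$

The unpaired scalar is then an intrinsic time, even though the metric is degenerate.

Our analysis is classical and bosonic, and the converse in (III) does not cover points where the rank of $\Omega$ changes. We have not computed the Poisson algebra of the observables (20). That is the next step toward a loop quantization of (17).
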